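\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}
\def\HIVE{\mathtt{HIVE}}\def\HH{\mathcal{H}}\def\A{\mathcal{A}}\def\V{\mathcal{V}}
\def\Id{\mathrm{Id}}\def\ii{\mathrm{i}}\def\eps{\epsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{question}[Theorem]{Question}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{HV}{The Helton--Vinnikov Theorem}
\newtheorem*{BC}{Br\"and\'en's Criterion}
\newtheorem*{RT}{Rellich's Theorem}
\newtheorem*{HT}{Hutchinson's Theorem}
\newtheorem*{LL}{The Localization Lemma}

\begin{document}

\title{Vinnikov Curves and Hives Agree up to a Factor of Two}
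\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer compared the polynomials $\det(xX+yY+zZ)$, where $X$, $Y$ and $Z$ are positive definite $n\times n$ matrices, with the hives of Knutson and Tao. We make the comparison sharp. For every such triple there is a hive, and for every hive there is such a triple, so that each eigenvalue of $Z^{-1}(xX+yY)$ is within a factor of $2$ of its tropical counterpart for all $x,y>0$, and the determinant is between $1$ and $3^n$ times the tropical polynomial. These constants are optimal. As a result, the logarithms of the coefficients fill out the hive cone up to Hausdorff distance $\frac n2\log3+O(\log n)$. We also find every translate of the hive cone which consists of such logarithms. In particular, the least lower bound on rhombus quotients that forces a definite determinantal representation in all degrees is $2.52015\ldots$, the root of a theta function equation.
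\end{abstract}

\section{Introduction}

Let $\HH=\HH_n$ be the set of \emph{Vinnikov polynomials}
$$F=\det(xX+yY+zZ)=\sum_{i+j+k=n}F_{ijk}x^iy^jz^k,$$
where $X$, $Y$ and $Z$ are positive definite Hermitian $n\times n$ matrices. The coefficients are positive, and $\log F$ will denote the array of their logarithms. Speyer's main theorem \cite{Spe} concerns such polynomials over a field of Puiseux series. It says that the leading exponents of their coefficients form a hive, and that every polynomial with positive coefficients whose leading exponents form a strict hive is Vinnikov. Over the real numbers, it amounts to the existence of vectors $V_1$ and $V_2$, depending on $n$, with
\begin{equation}\label{sandwich}
V_1+\HIVE\ \supseteq\ \log\HH\ \supseteq\ V_2+\HIVE .
\end{equation}
Speyer computed a value for $V_1$. Br\"and\'en \cite{Bra} showed that $V_2=(ij+jk+ki)\log(2n-2)$ works, which puts $\log\HH$ within distance $O(n^2\log n)$ of $\HIVE$.

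This paper answers two questions left open by these results: how closely Vinnikov polynomials and hives approximate each other, and which vectors can be used in \eqref{sandwich}.

To state the answer to the first, let $\lambda_1(x,y)\ge\cdots\ge\lambda_n(x,y)$ be the eigenvalues of $Z^{-1}(xX+yY)$ for $x,y\ge0$, so that
$$F(x,y,z)=F_{00n}\prod_{m=1}^n\bigl(z+\lambda_m(x,y)\bigr).$$
The tropical polynomial of a hive $h$ factors in the same way:
$$M_h(x,y,z):=\max_{i+j+k=n}e^{h_{ijk}}x^iy^jz^k=e^{h_{00n}}\prod_{m=1}^n\max\bigl(z,\Lambda_m(x,y)\bigr),\qquad\Lambda_1\ge\cdots\ge\Lambda_n .$$
We say that $F$ and $h$ are \emph{matched} if $F_{00n}=e^{h_{00n}}$ and, for all $x,y,z>0$, $0<p<1$ and $1\le m\le n$,
\begin{gather}
\Lambda_m\bigl(px,(1-p)y\bigr)\ \le\ \lambda_m(x,y)\ \le\ \Lambda_m\bigl(x/p,\,y/(1-p)\bigr),\label{eig}\\
M_h(x,y,z)\ \le\ F(x,y,z)\ \le\ 3^nM_h(x,y,z),\label{val}
\end{gather}
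and if \eqref{eig} also holds when the roles of the three variables are permuted cyclically.

\begin{MT}
Every Vinnikov polynomial is matched with some hive, and every hive is matched with some Vinnikov polynomial.
\end{MT}

Taking $p=1/2$ gives $\Lambda_m/2\le\lambda_m\le2\Lambda_m$. So, in logarithmic coordinates, each real arc of the curve $F=0$ stays within $\log2$ of the corresponding path in the honeycomb of $h$, however large the degree and however crowded the honeycomb. Section~\ref{Results} shows that the constants are optimal and answers the second question.

Related estimates are known for the larger class of Lorentzian polynomials. Br\"and\'en and Huh \cite{BH} proved that $\sum e^{h_{ijk}}x^iy^jz^k/i!j!k!$ is Lorentzian for every hive $h$, but this polynomial need not be Vinnikov. The best bounds on ratios of coefficients of ternary Lorentzian polynomials were recently found in \cite{BRS} and \cite{CGLWW}.

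\subsection{Hives}

The \emph{rhombus quotients} of a form $F$ with positive coefficients are the numbers
$$\frac{F_{(i+1)j(k-1)}\,F_{i(j+1)(k-1)}}{F_{ijk}\,F_{(i+1)(j+1)(k-2)}}$$
and those obtained by permuting the roles of the indices. An array $h$ is a \emph{hive} if all rhombus quotients of $\sum e^{h_{ijk}}x^iy^jz^k$ are at least $1$, and a \emph{strict hive} if they all exceed $1$. The cone of hives is denoted $\HIVE$.

Equivalently, $h$ is a hive when its piecewise linear extension over the standard triangulation is concave. Thus each monomial attains the maximum in $M_h$ at some positive point. Also, the sequence $a_m=\max_{i+j=m}e^{h_{ij(n-m)}}x^iy^j$ is log-concave, so $\Lambda_m=a_m/a_{m-1}$.

\subsection{Vinnikov Curves}

We call $F$ \emph{normalized} if $F_{00n}=1$. A normalized Vinnikov polynomial can be written with $Z=\Id$. We need three known results.

\begin{HV}
A normalized real form $F$ lies in $\HH$ if and only if the roots of $z\mapsto F(x,y,z)$ are real for all real $(x,y)$, and negative for $(x,y)=(1,0)$ and $(0,1)$.
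\end{HV}

\begin{proof}
By \cite{HV} and \cite{LPR}, reality of the roots gives $F=\det(xX+yY+z\Id)$ with $X$ and $Y$ real symmetric. The sign condition says that they are positive definite.
\end{proof}

It follows that the normalized irreducible factors over $\CC$ of a Vinnikov polynomial are real and Vinnikov. By Rolle's theorem and symmetry, its partial derivatives are Vinnikov too.

\begin{BC}
A form with positive coefficients lies in $\HH$ if and only if it has only real roots in each variable whenever the other two are given positive values.
\end{BC}

\begin{proof}
See \cite[Section 4]{Bra}.
\end{proof}

\begin{RT}
Let $F\in\HH$ be normalized. Near any real value of $u$ we can write $F(1,u,z)=\prod_m(z-\phi_m(u))$, where the $\phi_m$ are holomorphic, and real for real $u$.
\end{RT}

\begin{proof}
See \cite[Chapter II, Theorem 6.1]{Kat}.
\end{proof}

The next lemma disposes of $V_1$. Its first assertion also follows from the fact that taking multi-affine parts preserves stability \cite{BB}, and we claim no novelty for it.

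\begin{Lemma}\label{V1}
If $F\in\HH$, then $\log F$ is a strict hive. The first inclusion in \eqref{sandwich} holds if and only if $-V_1$ is a hive.
\end{Lemma}

\begin{proof}
Write $\partial_x^i\partial_y^jF=c\det(xX+yY+z\Id)$ and compare the coefficients of $z^k$, $xz^{k-1}$, $yz^{k-1}$ and $xyz^{k-2}$. The factorials cancel, and the rhombus quotient displayed above equals $\tr X\tr Y/(\tr X\tr Y-\tr XY)>1$. This quotient equals $1$ for $x^iy^jz^{k-2}(x+z)(y+z)$, which is a limit of Vinnikov polynomials. So its infimum over $\HH$ is $1$.
\end{proof}

\subsection{The Ronkin Function}

For $\xi\in\RR^3$, let $N_F(\xi)$ be the average of $\log|F|$ over the torus $(|x|,|y|,|z|)=e^\xi$. This is the \emph{Ronkin function}. It is convex and Lipschitz \cite{PR}, and $N_{FG}=N_F+N_G$. We will use a smoothed version. Let $\gamma_1,\gamma_2,\gamma_3$ be independent centered Gaussians of variance $1/3$, and put
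$$R_F(\xi)=\EE\,N_F(\xi+\gamma).$$
For normalized $F$, Jensen's formula gives
\begin{equation}\label{jensen}
N_F(\xi)=\frac1{2\pi}\int_0^{2\pi}\sum_m\max(\xi_3,\log|z_m|)\,d\varphi,
\end{equation}
where the $z_m$ are the roots of $F(e^{\xi_1},e^{\xi_2+\ii\varphi},z)$. In particular, $R_F(\xi)$ and $\nabla R_F(\xi)$ are continuous in $(F,\xi)$.

\begin{Lemma}\label{RonkinBounds}
For $F\in\HH$ we have $\ \log M_{\log F}(e^\xi)-n\log4\le R_F(\xi)\le\log F(e^\xi)$.
\end{Lemma}

\begin{proof}
The lower bound holds for $N_F$ by Mahler's inequality \cite{Mah}, and $R_F\ge N_F$ by convexity.

For the upper bound, we may take $Z=\Id$. Put $A=e^{\xi_1}X$ and $B=e^{\xi_2}Y$. By Cauchy--Schwarz, $A+e^{\ii\varphi}B=(A+B)^{1/2}K(A+B)^{1/2}$ with $\|K\|\le1$. Passing to exterior powers gives the known fact that a product of $m$ eigenvalues of $A+e^{\ii\varphi}B$ has modulus at most $\lambda_1\cdots\lambda_m$, where $\lambda_l=\lambda_l(e^{\xi_1},e^{\xi_2})$. So \eqref{jensen} yields
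\begin{equation}\label{partial}
N_F(\xi)\le\sum_m\max(\xi_3,\log\lambda_m).
\end{equation}

We claim that $g(s)=\log(1+e^s)-\EE\max(0,s+3\gamma_3)$ is nonnegative. This function is even, $g(0)=\log2-\sqrt{3/(2\pi)}>0$, and $g$ and $g'$ vanish at $\infty$. Its second derivative is the logistic density minus a Gaussian density, and has the sign of $s^2/6-2\log\cosh(s/2)+\text{const}$. On $(0,\infty)$ the last expression first decreases and then increases to $\infty$. So $g''$ has at most two positive zeros and is eventually positive. Hence $g'$ has at most one positive zero and is eventually negative, which proves the claim.

The claim and \eqref{partial} give $\EE\,N_F(\xi+3\gamma_3e_3)\le\log F(e^\xi)$. The same holds for the other two coordinate vectors, and $N_F(\xi+\gamma)\le\frac13\sum_aN_F(\xi+3\gamma_ae_a)$ by convexity.
\end{proof}

\subsection{Results}\label{Results}

Letting $y\to0$ and then $p\to1$ in \eqref{eig}, we see that matched pairs have exactly the same boundary. That is, the logarithms of the eigenvalues of $X^{-1}Y$, $Y^{-1}Z$ and $Z^{-1}X$ are the successive differences of $h$ along the three sides of the triangle.

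In particular, $h=0$ is matched only with $(x+y+z)^n$. Here $\lambda_m=x+y$ and $\Lambda_m=\max(x,y)$. The right side of \eqref{eig} is then an equality for $p=x/(x+y)$, and neither constant in \eqref{val} can be improved. For the left side of \eqref{eig}, take $F=xy+yz+zx+\eps(x^2+y^2+z^2)$. Since $n=2$, the boundary determines the matched hive. As $\eps\to0$ we have $\lambda_2\to xy/(x+y)$ and $\Lambda_2\to\min(x,y)$, which gives equality in the limit for $p=y/(x+y)$.

\medskip
\textbf{Remark:} Write $X=PP^*$, $Y=QQ^*$ and $Z=RR^*$, and consider $P^{-1}Q$, $Q^{-1}R$ and $R^{-1}P$. The equality of boundaries says that the logarithms of the singular values of three matrices with product $\Id$ are exactly the boundaries of hives. This is the multiplicative form of the theorem of Knutson and Tao \cite{KT}; see \cite{MPW} for a recent proof of the additive form. Speyer points out that his derivation needs Klyachko's theorem in order to remove the error in \eqref{sandwich}. The derivation here does not.

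\medskip
For individual coefficients, the Main Theorem gives the following.

\begin{Theorem}\label{Hausdorff}
If $F$ and $h$ are matched, then $\binom{n+2}2^{-1}\le F_{ijk}e^{-h_{ijk}}\le3^n$. The Hausdorff distance $\delta_n$ between $\log\HH_n$ and $\HIVE$, in the supremum norm, satisfies
$$\left|2\delta_n-n\log3\right|\le\log\binom{n+2}2 .$$
\end{Theorem}

\begin{proof}
For the upper bound on $F_{ijk}$, evaluate \eqref{val} at a point where the monomial $(i,j,k)$ attains the maximum in $M_h$. For the lower bound, evaluate it where that monomial is the largest of the $\binom{n+2}2$ terms of $F$. Such a point exists by Lemma~\ref{V1}. Since $\log\HH\subseteq\HIVE$ and $F$ may be multiplied by a constant, the upper bound on $\delta_n$ follows.

Conversely, suppose that $F\in\HH$ and that $\log F$ is within $\delta$ of the zero hive. Minkowski's determinant inequality gives $3^ne^{-\delta}\le F(1,1,1)\le\binom{n+2}2e^\delta$.
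\end{proof}

We turn to $V_2$. A \emph{section} of a form $F$ is the sum of those of its terms for which $(i,j,k)$ lies in a given product of three intervals.

\begin{Theorem}\label{V2}
For a form $F$ with positive coefficients, the following are equivalent.
\begin{enumerate}
\item[(a)] $\log F+\HIVE\subseteq\log\HH$.
\item[(b)] Every section of $F$ is a limit of Vinnikov polynomials.
\item[(c)] Every section of $F$, written as $\sum A_k(x,y)z^k$, obeys $A_k^2\ge4A_{k-1}A_{k+1}$ for all $k$ and all $x,y>0$, and likewise with the variables permuted.
\end{enumerate}
\end{Theorem}

By (c), the second differences of $V_2$ along a side of the triangle are at most $-\log4$. So no choice of $V_2$ could have bounded $\delta_n$ by less than a multiple of $n^2$.

For $n\ge2$, let $Q_n$ be the least number such that every form of degree $n$ with positive coefficients and all rhombus quotients at least $Q_n$ is Vinnikov. Br\"and\'en's result is that $Q_n\le2n-2$.

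\begin{Theorem}\label{Constant}
Let $q>0$ and $S_m(u)=\sum_{i=0}^mq^{i(m-i)}u^i$. Then $q\ge Q_n$ if and only if
\begin{equation}\label{Qn}
q^2S_{n-1}(u)^2\ge4S_n(u)S_{n-2}(u)\quad\text{for all }u\ge0 .
\end{equation}
We have $2=Q_2\le Q_3\le\cdots$, and $\lim Q_n=2.52015\ldots$ is the least $q>1$ for which
\begin{equation}\label{Qinf}
q^{3/4}\sum_{m\in\ZZ}q^{-(m+1/2)^2}\ \ge\ 2\sum_{m\in\ZZ}q^{-m^2}.
\end{equation}
\end{Theorem}

Sections~\ref{Deform} and~\ref{MainProof} prove the Main Theorem. Section~\ref{Explicit}, which is independent of them, proves Theorems~\ref{V2} and~\ref{Constant}.

\section{Dilating a Vinnikov Curve}\label{Deform}

A honeycomb can be dilated, but a dilation in logarithmic coordinates does not preserve the class of curves of degree $n$. In this section we show that an infinitesimal dilation can nevertheless be imitated inside $\HH$, with an error that does not depend on $n$. The error is bounded by the entropy $\eta(p)=-p\log p-(1-p)\log(1-p)$.

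\begin{prop}\label{Infinitesimal}
Let $F\in\HH$ be normalized. There is an analytic family $F_\eps$ of normalized Vinnikov polynomials, defined for small real $\eps$ of either sign, with $F_0=F$ and the following properties.
\begin{enumerate}
\item[(i)] The roots of $\lambda\mapsto F_\eps(x,y,-\lambda)$ can be labeled so as to be analytic in $(x,y,\eps)$, for $x,y\ge0$ not both zero. If $\lambda$ is one of them and $\ell(s,\eps)=\log\lambda(1,e^s,\eps)$, then at $\eps=0$,
$$0\le\partial_s\ell\le1\qquad\text{and}\qquad|\ell-s\,\partial_s\ell-\partial_\eps\ell|\le\eta(\partial_s\ell).$$
The same holds with the variables permuted cyclically.
\item[(ii)] The derivative $\dot R(\xi)=\partial_\eps R_{F_\eps}(\xi)|_{\eps=0}$ exists, and $R_F(\xi)-\xi\cdot\nabla R_F(\xi)-\dot R(\xi)\ge0$.
\end{enumerate}
\end{prop}

Both properties pass to products. So, for the rest of this section, we assume that $F$ is irreducible. Let $C$ be the curve $F=0$, which may be singular, and let $\nu:\Sigma\to C$ be its normalization. Note that $C$ avoids the three coordinate points.

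\subsection{A Differential}

Consider the multivalued functions
$$w_1=\log(-y/z),\qquad w_2=\log(-z/x),\qquad w_3=\log(-x/y)$$
on $\Sigma$, and write $w_a=\rho_a+\ii\theta_a$. The $\rho_a$ and the $dw_a$ are single valued, and each triple sums to zero. They are singular only at the zeros of $xyz$, which we call \emph{corners}.

Complex conjugation acts on $\Sigma$. By Rellich's Theorem, it fixes every point where $(x:y)$ is real, and these points include the corners. The other points form the set $\Sigma^+=\{\im(y/x)>0\}$ and its conjugate. At a point of $\Sigma^+$, take a nonzero vector $v$ in the kernel of $xX+yY+zZ$. The relation $x\,v^*Xv+y\,v^*Yv+z\,v^*Zv=0$ shows that $0<\arg(-z/x)<\arg(y/x)<\pi$. So on $\Sigma^+$ we can choose the branches with
$$\theta_1,\theta_2,\theta_3>0,\qquad\theta_1+\theta_2+\theta_3=\pi .$$
In particular, $\Sigma^+$ is unchanged when the roles of $x$, $y$ and $z$ are permuted cyclically.

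In a local coordinate, with area element $dA$, put
$$J=\im(\overline{w_1'}w_2')=\im(\overline{w_2'}w_3')=\im(\overline{w_3'}w_1').$$
The signed measure $J\,dA$ is independent of the coordinate and odd under conjugation, and $|J|\,dA=|d\rho_1\wedge d\rho_2|$. At a corner one of the $dw_a$ is holomorphic, so $J=O(1/r)$ at distance $r$ from the corner. Thus $J$ lies in $L^{3/2}$ and has total mass zero. It follows that the equation
$$\nabla^2U=-2J$$
has a unique solution on $\Sigma$ which is odd under conjugation. This solution lies in the Sobolev space $W^{2,3/2}$, so it is continuous and has integrable gradient. It is smooth away from the corners and vanishes at the real points. Set
$$\omega=\rho_1\,dw_2-\rho_2\,dw_1+2\ii\,\partial U .$$
This definition is also cyclically symmetric.

\medskip
\textbf{Remark:} We have $\im\omega=\rho_1d\theta_2-\rho_2d\theta_1+dU$. The first two terms are the regulator form familiar from the study of Mahler measures \cite{RV}. Kenyon and Okounkov \cite{KO} used closely related periods as coordinates on the space of Harnack curves, and Speyer suggested that their methods might be relevant to Vinnikov curves.

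\begin{Lemma}\label{Omega}
The form $\omega$ is meromorphic and real, with at most simple poles at the corners and no other poles.
\end{Lemma}

\begin{proof}
Applying $\bar\partial$ to the coefficient of $\omega$ in a local coordinate gives $\frac12(\overline{w_1'}w_2'-\overline{w_2'}w_1')+\frac\ii2\nabla^2U=0$. The coefficient is integrable near a corner, so it has at most a simple pole there. Finally, $\im\omega$ vanishes along the real arcs, since $U$ and the $\theta_a$ are constant on them.
\end{proof}

Let $L(\theta)=-\int_0^\theta\log|2\sin t|\,dt$ be the Lobachevsky function, and put $D=L(\theta_1)+L(\theta_2)+L(\theta_3)$ on $\Sigma^+$. We recall from \cite{Mil} that $L(\pi-\theta)=-L(\theta)$ and that $D\le3L(\pi/3)=1.0149\ldots$. The next lemma is the reason that our estimates do not involve $n$.

\begin{Lemma}\label{Barrier}
On $\Sigma^+$ we have $|U|\le D$. In particular, $|U|<2/\sqrt3$ on all of $\Sigma$.
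\end{Lemma}

\begin{proof}
If $c_1,c_2,c_3$ are the cotangents of the angles of any triangle, then
\begin{equation}\label{pedoe}
c_1|w_1'|^2+c_2|w_2'|^2+c_3|w_3'|^2\ge2|J| .
\end{equation}
This is the Neuberg--Pedoe inequality \cite{Ped}. To check it, substitute $w_3'=-w_1'-w_2'$. The matrices $\left(\begin{smallmatrix}c_1+c_3&c_3\pm\ii\\c_3\mp\ii&c_2+c_3\end{smallmatrix}\right)$ have positive diagonal and determinant $c_1c_2+c_2c_3+c_3c_1-1=0$, so they are positive semidefinite.

Since $\theta_a$ is harmonic and $L''=-\cot$, we get $\nabla^2D=-\sum_a\cot\theta_a\,|w_a'|^2\le-2|J|$. So $D+U$ and $D-U$ are superharmonic on $\Sigma^+$. A boundary point of $\Sigma^+$ is real, so $U$ vanishes there. Two of its coordinates have opposite signs, because $F$ has positive coefficients. So some $\theta_a$ tends to $0$ at that point, and hence so does $D$. The minimum principle gives $D\pm U\ge0$.
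\end{proof}

Where $s=\log(y/x)=\sigma+\ii\varphi$ is a local coordinate, we have $dw_1+dw_2=ds$ and $\rho_1+\rho_2=\sigma$. Therefore
\begin{equation}\label{reomega}
\re(\omega/ds)=\sigma\,\partial_\sigma\rho_2-\rho_2+\partial_\varphi U .
\end{equation}

\begin{Lemma}\label{Entropy}
Along a real branch $(1:e^s:-e^{\ell(s)})$ of $C$, we have $0\le\ell'\le1$ and $|\ell-s\ell'+\omega/ds|\le\eta(\ell')$.
\end{Lemma}

\begin{proof}
By Rellich's Theorem, $s$ is a local coordinate. By \eqref{reomega}, we must bound $|\partial_\varphi U|$ at $\varphi=0$. For small $\varphi>0$ we have $\theta_1+\theta_2=\varphi$ and $\theta_2/\varphi\to\ell'$, so $0\le\ell'\le1$. Since $L(\theta)=\theta-\theta\log2\theta+O(\theta^3)$,
$$D=L(\theta_1)+L(\theta_2)-L(\varphi)=\varphi\,\eta(\theta_2/\varphi)+O(\varphi^3).$$
Now divide $|U|\le D$ by $\varphi$ and let $\varphi\to0$.
\end{proof}

\subsection{The Deformation}

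We next turn $\omega$ into a family of polynomials. This takes some care, because an arbitrary perturbation of a curve with real singular points may leave $\HH$.

The curve $C$ is covered by the charts $x=1$ and $y=1$. In either one, call the remaining coordinates $(u,z)$. A holomorphic germ $g$ at a point of $C$ is \emph{adjoint} if $g\,du/\partial_zF$ is holomorphic at all points of $\Sigma$ over that point. At a smooth point every germ is adjoint. The adjoint ideal sheaf $\mathcal J$ fits into the classical exact sequence \cite[Section 9.3.E]{Laz}
$$0\to\mathcal O_{\PP^2}\to\mathcal J(n)\to(\nu_*K_\Sigma)(3)\to0 .$$
The outer terms have no $H^1$, so neither does $\mathcal J(n)$. This has two consequences.

First, given germs at finitely many points of $C$, there is a form of degree $n$ which agrees with each of them modulo adjoint germs. Second, by Lemma~\ref{Omega}, there is an everywhere adjoint form $\dot F$ of degree $n$ with
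\begin{equation}\label{residue}
\omega=\frac{\dot F}{z\,\partial_zF}\,d\log\frac yx=\frac{\dot F}{x\,\partial_xF}\,d\log\frac zy=\frac{\dot F}{y\,\partial_yF}\,d\log\frac xz .
\end{equation}
Subtracting a multiple of $F$, we make $\dot F_{00n}=0$. Then $\dot F$ is unique, and hence real.

Let $\V$ be the space of real forms of degree $n$ which have no $z^n$ term and are adjoint at every nonreal singular point of $C$.

\begin{Lemma}\label{Family}
There is an analytic family $F_\eps=F+\eps\dot F+O(\eps^2)$ in $\HH\cap(F+\V)$ whose roots in $z$ are analytic functions of $(u,\eps)$ near $(u_0,0)$, for every real $u_0$ in either chart.
\end{Lemma}

\begin{proof}
There are finitely many real $(x:y)$ over which $F$ has a multiple root. Around each of them choose a small closed disc on which $F=\prod(z-\phi_m(u))$ as in Rellich's Theorem, with the $\phi_m$ distinct except at the center. Let $\A$ be the real Banach algebra of bounded holomorphic functions on the interior of the disc that are real for real $u$. Consider the equations
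$$F+P-\prod_m(z-\phi_m-\psi_m)=0\quad\text{in }\A[z]_{<n},$$
one for each disc. The unknowns are $P\in\V$ and, for each disc, $\psi_1,\dots,\psi_n\in\A$. The linearization at $0$ is
$$(P,\psi)\mapsto P+\sum_m\psi_m\prod_{l\ne m}(z-\phi_l).$$
By Lagrange interpolation, $g\in\A[z]_{<n}$ equals $\sum_m\psi_m\prod_{l\ne m}(z-\phi_l)$ exactly when $\psi_m=(g/\partial_zF)(u,\phi_m(u))$. These functions lie in $\A$ exactly when $g$ is adjoint at the points over the center.

Now let one $g$ be given for each disc. By the first consequence above, there is a form $P$ which is adjoint at the nonreal singular points, and such that each $g-P$ is adjoint over the corresponding center. Taking the real part and subtracting a multiple of $F$, we may assume that $P\in\V$. So the linearization is onto. Its kernel is finite dimensional and contains a vector with $P=\dot F$. The implicit function theorem gives an analytic curve of solutions tangent to this vector, and we put $F_\eps=F+P_\eps$.

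Over the real points of the discs, the roots of $F_\eps$ are the real analytic functions $\phi_m+\psi_m$. Over the rest of $\RR\PP^1$, which is compact, the roots of $F$ are simple, so they remain real and analytic for small $\eps$. The coefficients remain positive. Thus $F_\eps\in\HH$ by the Helton--Vinnikov Theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Infinitesimal}(i)]
The local labelings of Lemma~\ref{Family} continue analytically along the segment of $\RR\PP^1$ where $x,y\ge0$. Differentiating $F_\eps=0$ and using \eqref{residue}, we get $\partial_\eps\ell=-\dot F/(z\,\partial_zF)=-\omega/ds$. This holds at simple roots, and so everywhere by continuity. Now apply Lemma~\ref{Entropy}.

By Rellich's Theorem with the variables permuted, each real branch of $C$ is also a graph over $(y:z)$ and over $(z:x)$. The branches vary analytically with $\eps$, so they remain such graphs. The same argument therefore applies in the other two directions.
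\end{proof}

\subsection{The Variation of the Ronkin Function}

Fix $\xi$. Let $\kappa(\sigma,\zeta)$ be the density of $(W_2-W_1,W_3-W_1)$, where $W=\xi+\gamma$. Let $\mu$ be the probability measure on $\CC\PP^2$ under which $(\log|y/x|,\log|z/x|)$ has density $\kappa$ and the arguments are independent and uniform. Then
$$R_{F_\eps}(\xi)-R_F(\xi)=\int\log|F_\eps/F|\,d\mu .$$
Since $\kappa$ is Gaussian, $\mu$ has bounded density with respect to a smooth volume form.

\begin{Lemma}\label{Differentiate}
The derivative $\dot R(\xi)$ exists and equals $\int\re(\dot F/F)\,d\mu$.
\end{Lemma}

\begin{proof}
It is enough to show that $\eps^{-1}\log|F_\eps/F|\to\re(\dot F/F)$ in $L^1$ near each point of $C$. We claim that $F_\eps/F$ is locally a product of factors $(f+\eps g_\eps)/f$, where $f+\eps g_\eps$ is a monic polynomial in $z$, $g_\eps\to g_0$, and $g_\eps/f$ is bounded in $L^{3/2}$.

At a real singular point, use the factors $f=z-\phi_m(u)$. At any other point, take $f=F$, so that $g_\eps\in\V$. Each $g\in\V$ is adjoint at the point, and
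\begin{equation}\label{fractions}
\frac gF=\sum_m\frac{(g/\partial_zF)(u,z_m)}{z-z_m},
\end{equation}
where the $z_m$ are the roots over $u$. For roots near our point, adjointness makes the numerator square integrable in $u$. The other terms add up to a holomorphic function. So $g/F$ is locally in $L^{3/2}$, and the claim follows since $\V$ is finite dimensional.

Consider one factor. The set where $|\eps g_\eps/f|>1/2$ has volume $O(|\eps|^{3/2})$. The logarithms of monic polynomials of fixed degree with bounded roots are locally bounded in $L^4$. So, by H\"older's inequality, $\log|1+\eps g_\eps/f|$ has $L^1$ norm $O(|\eps|^{9/8})$ on this set. Off this set, $|\eps^{-1}\log|1+\eps g_\eps/f||\le2|g_\eps/f|$, which is uniformly integrable. Pointwise convergence therefore gives convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Infinitesimal}(ii)]
Write $N=N_F$ and $R=R_F$. Gaussian integration by parts gives $\EE[\gamma\cdot\nabla N(W)]=\frac13\nabla^2R(\xi)$. So the quantity to be estimated is $I+\frac13\nabla^2R(\xi)$, where
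$$I=\EE\bigl[N(W)-W\cdot\nabla N(W)\bigr]-\dot R(\xi).$$

By homogeneity, $N(W)-W\cdot\nabla N(W)$ is unchanged when $W$ is translated along $(1,1,1)$. By \eqref{jensen}, its value at almost every point $(0,\sigma,\zeta)$ is
$$\frac1{2\pi}\int_0^{2\pi}\sum_{\rho_2>\zeta}(\rho_2-\sigma\,\partial_\sigma\rho_2)\,d\varphi ,$$
where the sum runs over those points of $\Sigma$ above $s=\sigma+\ii\varphi$ at which $\rho_2>\zeta$. The average of $1/(z-z_m)$ over $|z|=e^\zeta$ is $-1/z_m$ if $|z_m|>e^\zeta$, and $0$ if $|z_m|<e^\zeta$. So, by \eqref{fractions} and \eqref{residue}, the average of $\re(\dot F/F)$ over the corresponding torus is the same expression with summand $-\re(\omega/ds)$. By \eqref{reomega}, the two summands differ by $\partial_\varphi U$. Putting $\tilde\kappa(\sigma,r)=\int_{-\infty}^r\kappa(\sigma,\zeta)\,d\zeta$, we obtain
$$I=\frac1{2\pi}\int_\Sigma\tilde\kappa(\sigma,\rho_2)\,d\sigma\wedge dU=\frac1{2\pi}\int_\Sigma U\,\kappa(\sigma,\rho_2)\,d\rho_2\wedge d\sigma .$$
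The second equality is Stokes' theorem. The corners contribute nothing, since near them $U\to0$, $\tilde\kappa$ is bounded and $d\sigma=O(1/r)$. By Lemma~\ref{Barrier},
$$|I|\le\frac2{\sqrt3}\cdot\frac1{2\pi}\int_\Sigma\kappa\,|J|\,dA .$$

On the other hand, differentiating \eqref{jensen} twice in $\xi_3$ gives, for $a=3$,
$$\partial_a^2R(\xi)=\frac1{2\pi}\int_\Sigma\kappa\,|w_a'|^2\,dA .$$
(Compare the formula for the Hessian of $N$ in \cite{PR}.) This holds for $a=1,2$ as well, with the same function $\kappa$ on $\Sigma$, because permuting the variables changes the coordinates $(\sigma,\zeta)$ unimodularly. Applying \eqref{pedoe} to an equilateral triangle gives $\sum|w_a'|^2\ge2\sqrt3\,|J|$. Hence $\frac13\nabla^2R(\xi)\ge|I|$.
\end{proof}

\section{Proof of the Main Theorem}\label{MainProof}

We first add up the infinitesimal dilations of Section~\ref{Deform}, and then let the dilation factor tend to infinity. Adding a constant to $h$ and rescaling $F$ preserves matching, so all polynomials in this section are normalized and all hives have $h_{00n}=0$.

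\subsection{Changing Scale}

The \emph{profiles of $F\in\HH$ at scale $\tau>0$} are the $n$ functions $s\mapsto\tau\log\lambda_m(1,e^{s/\tau})$, together with the $2n$ functions obtained by permuting the variables cyclically. Each profile differs from $\max(0,s)$ by a bounded function. If these differences are at most $K$, then letting $s\to\pm\infty$ shows that the eigenvalues of $X$ and $Y$ (with $Z=\Id$) lie in $[e^{-K/\tau},e^{K/\tau}]$. Such a bound therefore confines $F$ to a compact subset of $\HH$.

Say that functions $f$ and $g$ are \emph{$d$-interleaved} if, for all real $s$ and $c$,
$$f(s+dc)\le g(s)+d\log(1+e^c)\qquad\text{and}\qquad g(s+dc)\le f(s)+d\log(1+e^c).$$
For each fixed $c$, these inequalities compose: the ones for $(f,g,d)$ and $(g,\tilde g,d')$ imply the ones for $(f,\tilde g,d+d')$.

\begin{prop}\label{Scale}
Let $F\in\HH$ and $\tau_0,\tau_1>0$. There is a $G\in\HH$ whose profiles at scale $\tau_1$ are $|\tau_1-\tau_0|$-interleaved with the corresponding profiles of $F$ at scale $\tau_0$, and such that, for all $\xi$,
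$$\operatorname{sign}(\tau_1-\tau_0)\cdot\bigl(\tau_1R_G(\xi/\tau_1)-\tau_0R_F(\xi/\tau_0)\bigr)\ge0 .$$
\end{prop}

\begin{proof}
Fix $\delta>0$, finitely many values of $\xi$, and finitely many values of $c$, including $0$. Call a number $\tau$ between $\tau_0$ and $\tau_1$ \emph{good} if some $G\in\HH$ satisfies the required inequalities with $\tau$ in place of $\tau_1$, for these $\xi$ and $c$ and all $s$, up to an additive error $\delta|\tau-\tau_0|$. Clearly $\tau_0$ is good. The inequalities with $c=0$ confine $G$ to a compact set, so the good numbers form a closed set. Let $\tau$ be the good number nearest to $\tau_1$, with witness $G$, and suppose that $\tau\ne\tau_1$.

Apply Proposition~\ref{Infinitesimal} to $G$. For $t$ near $\tau$, put $\eps=\log(\tau/t)$. The profiles of $G_\eps$ at scale $t$ are obtained by sorting, in each of the three directions, the $n$ functions
$$g(s,t)=t\,\ell\bigl(s/t,\log(\tau/t)\bigr).$$
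Part (i) of that proposition says that $|\partial_tg|\le\eta(\partial_sg)$ at $t=\tau$. Moreover, $\ell$ is analytic in $(e^s,\eps)$ at $s=-\infty$, and $\ell-s$ is analytic in $(e^{-s},\eps)$ at $s=+\infty$. So the second derivatives of $g$ are bounded uniformly in $s$. Put $d=|t-\tau|$. Since $cp+\eta(p)\le\log(1+e^c)$ for $0\le p\le1$, both
$$g(s+dc,t)-g(s,\tau)\qquad\text{and}\qquad g(s+dc,\tau)-g(s,t)$$
are at most $d\log(1+e^c)+O(d^2)$, uniformly in $s$. Termwise inequalities between two lists of numbers survive sorting, so the same bounds hold for the profiles.

By part (ii) and the continuity of $\nabla R$, the function $t\mapsto tR_{G_\eps}(\xi/t)$ has nonnegative derivative at $t=\tau$. Composing these estimates with the inequalities for $G$, we find that every $t$ slightly beyond $\tau$ is good. This is a contradiction, so $\tau_1$ is good.

The witnesses for $\tau_1$ form a nonempty compact set, which shrinks as $\delta$ decreases and the finite sets grow. Any $G$ in the intersection of all these sets has the required properties.
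\end{proof}

\subsection{Passing to the Limit}

\begin{Lemma}\label{Limit}
Let $\tau$ run through a sequence tending to $0$, and let $F_\tau,G_\tau\in\HH$. Suppose that the profiles of $F_\tau$ at scale $1$ are $(1-\tau)$-interleaved with those of $G_\tau$ at scale $\tau$, and that $R_{F_\tau}(\xi)\ge\tau R_{G_\tau}(\xi/\tau)$ for all $\xi$. If $\tau\log G_\tau\to h$, then $h$ is a hive, and a subsequence of the $F_\tau$ converges to a Vinnikov polynomial matched with $h$.
\end{Lemma}

\begin{proof}
The array $h$ is a hive by Lemma~\ref{V1}. The coefficient of $z^{n-m}$ in $\prod(z+\lambda_l)$ lies between $\lambda_1\cdots\lambda_m$ and $\binom nm\lambda_1\cdots\lambda_m$. So the sum of the first $m$ profiles of $G_\tau$ at scale $\tau$ converges to $\max_{i+j=m}(h_{ij(n-m)}+js)$, uniformly in $s$. Hence the $m$th profile converges uniformly to $\log\Lambda_m(1,e^s)$, and similarly in the other two directions.

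The interleaving now confines the $F_\tau$ to a compact subset of $\HH$. Let $F$ be a limit point. Then $\log\lambda_m(1,e^s)$ and $\log\Lambda_m(1,e^s)$ are $1$-interleaved. With $p=1/(1+e^c)$, this is exactly \eqref{eig}.

In particular $z+\lambda_m\le z+2\Lambda_m\le3\max(z,\Lambda_m)$, which gives the upper bound in \eqref{val}. For the lower bound, we use both halves of Lemma~\ref{RonkinBounds}:
$$\log F_\tau(e^\xi)\ge R_{F_\tau}(\xi)\ge\tau R_{G_\tau}(\xi/\tau)\ge\log M_{\tau\log G_\tau}(e^\xi)-\tau n\log4 .$$
Letting $\tau\to0$ gives $F\ge M_h$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $h$ be a hive. Take $V_2$ as in \eqref{sandwich}, with $(V_2)_{00n}=0$, and define $G_\tau\in\HH$ by $\log G_\tau=V_2+h/\tau$. Apply Proposition~\ref{Scale} to $G_\tau$ with $(\tau_0,\tau_1)=(\tau,1)$, and call the result $F_\tau$. Lemma~\ref{Limit} produces a Vinnikov polynomial matched with $h$.

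Conversely, let $F\in\HH$. Apply Proposition~\ref{Scale} to $F$ with $(\tau_0,\tau_1)=(1,\tau)$, and call the result $G_\tau$. The profiles of $G_\tau$ at scale $\tau$ are within some constant $K$ of $\max(0,s)$, independently of $\tau<1$. So the coefficients of $G_\tau$ are at most $G_\tau(1,1,1)\le(3e^{K/\tau})^n$. The coefficients of $x^n$, $y^n$ and $z^n$ are at least $e^{-nK/\tau}$, and so are all the others, since $\log G_\tau$ is concave. Thus $\tau\log G_\tau$ is bounded, and converges along some sequence $\tau\to0$. Now apply Lemma~\ref{Limit} with $F_\tau=F$.
\end{proof}

\section{The Possible Values of $V_2$}\label{Explicit}

Like Br\"and\'en \cite{Bra}, we combine his criterion with Hutchinson's theorem. The new step is an exact reduction from arbitrary hives to sections, for which we use localization.

\begin{HT}
A polynomial $\sum_{k=0}^na_kz^k$ with positive coefficients and $a_k^2\ge4a_{k-1}a_{k+1}$ for $0<k<n$ has only real roots.
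\end{HT}

\begin{proof}
See \cite{Hut}.
\end{proof}

Call a sequence \emph{geometric} if it equals $r^i$ on some interval, for some $r>0$, and vanishes elsewhere.

\begin{LL}
Let $a$, $b$ and $c$ be finite nonnegative sequences. If the inequality $4(\sum a_iu_i)(\sum c_iu_i)\le(\sum b_iu_i)^2$ holds for all geometric sequences $u$, then it holds for all positive log-concave sequences $u$.
\end{LL}

\begin{proof}
This is a special case of \cite[Theorem 3.1]{MM}, a discrete form of the four function theorem of \cite{KLS}.
\end{proof}

\subsection{Reduction to Sections}

\begin{proof}[Proof of Theorem~\ref{V2}]
Assume (a), and take intervals $I_1$, $I_2$ and $I_3$. For $t>0$, the array $-t\,(\operatorname{dist}(i,I_1)+\operatorname{dist}(j,I_2)+\operatorname{dist}(k,I_3))$ is a hive. Adding it to $\log F$ and letting $t\to\infty$ gives (b).

Assume (b). If $\sum A_kz^k$ is a section, then so is $A_{k-1}z^{k-1}+A_kz^k+A_{k+1}z^{k+1}$. For $x,y>0$, this polynomial in $z$ is a limit of polynomials with only real roots. So its discriminant $A_k^2-4A_{k-1}A_{k+1}$ is nonnegative, which is (c).

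Assume (c), and let $h$ be a hive. By Br\"and\'en's Criterion, Hutchinson's Theorem and symmetry, it is enough to prove that $B_k^2\ge4B_{k-1}B_{k+1}$ for $0<k<n$, where $B_k=\sum_{i+j=n-k}F_{ijk}e^{h_{ijk}}x^iy^j$. Adding a linear function to $h$, we may take $x=y=1$.

Fix $k$, put $m=n-k$, and write $h(i,j)$ for $h_{ij(n-i-j)}$. The two rows $i+j=m+1$ and $i+j=m$ form a zigzag path, each step of which changes only one of $i$ and $j$. So on these rows we can write $h(i,j)=f(i)+g(j)$, where
$$f(i+1)-f(i)=h(i+1,j)-h(i,j),\qquad g(j+1)-g(j)=h(i,j+1)-h(i,j)\qquad(i+j=m).$$
The rhombus inequalities within these two rows say that $f$ and $g$ are concave. On the third row, $i+j=m-1$, the remaining rhombus inequality gives
$$h(i,j)\le h(i+1,j)+h(i,j+1)-h(i+1,j+1)=f(i)+g(j).$$
Replacing $e^{h(i,j)}$ by $u_iv_j$, with $u=e^f$ and $v=e^g$, therefore preserves $B_{k-1}$ and $B_k$, and does not decrease $B_{k+1}$.

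By (c), the desired inequality holds whenever $u$ and $v$ are both geometric. One application of the Localization Lemma extends it to log-concave $u$ and geometric $v$. A second extends it to log-concave $u$ and $v$.
\end{proof}

\subsection{The Best Constant}

Let $q\ge2$ and $w(t)=q^{-t^2}$. Define $W_N(s)=w(s)+w(s+1)+\dots+w(s+N-1)$ and
$$P_N(s)=\frac{W_N(s-\frac12)\,W_N(s+\frac12)}{W_N(s)^2},\qquad T_N(s)=\frac{W_{N+1}(s-\frac12)\,W_{N-1}(s+\frac12)}{W_N(s)^2}.$$
These ratios will come from sections shaped like parallelograms and trapezoids. The numerator of $P_N$ exceeds that of $T_N$ by $w(s-\frac12)w(s+N-\frac12)$, so $T_N\le P_N$. Reflection gives $P_N(s)=P_N(1-N-s)$.

\begin{Lemma}\label{Grow}
If $N\ge2$ and $s+N-1\ge\frac12$, then $P_N(s)\le T_{N+1}(s)\le P_{N+1}(s)$. For every $N\ge1$ we have $\sup P_N\le\sup T_{N+1}\le\sup P_{N+1}$.
\end{Lemma}

\begin{proof}
Put $u=s+N\ge3/2$, $A=W_N(s-\frac12)$, $B=W_N(s)$ and $\beta=w(u)/B$. Since $w(u-1)\le w(u-2)$, we have $w(u-1)\le B/2$, and so $\beta\le q^{-2}/2\le1/8$. The identity $w(t-\frac12)=q^{t-1/4}w(t)$ gives
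$$A\le q^{u-1/4}\cdot\tfrac12(q^{-1}+q^{-2})B\le\tfrac38\,q^{u-1/4}B .$$
Hence $w(u-\frac12)/A\ge\frac83\beta$, and
$$\frac{T_{N+1}(s)}{P_N(s)}\ge\frac{1+w(u-\frac12)/A}{(1+\beta)^2}\ge\frac{1+\frac83\beta}{1+\frac{17}8\beta}\ge1 .$$
For $N\ge2$, the hypothesis holds for either $s$ or $1-N-s$, which gives the statement about suprema. For $N=1$, we have $P_1=q^{-1/2}=\lim_{s\to\infty}T_2(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Constant}]
All rhombus quotients of $F=\sum q^{ij+jk+ki}x^iy^jz^k$ equal $q$. So $q\ge Q_n$ if and only if $F$ satisfies condition (c) of Theorem~\ref{V2}. For $F$ itself and $k=1$, that condition is \eqref{Qn}. Setting $u=0$ in \eqref{Qn} forces $q\ge2$, which we now assume.

We must show that \eqref{Qn} implies all the other instances of (c). By homogeneity, take $x=q^{t_0}$ and $y=q^{-t_0}$. For any section,
$$A_k=q^{\,k(n-k)+(n-k)^2/4+t_0^2}\;w(E_k),$$
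where $E_k$ is the set of numbers $(i-j)/2-t_0$ coming from row $k$ of the section, and $w(E)=\sum_{t\in E}w(t)$. The inequality in (c) becomes
\begin{equation}\label{ratio}
w(E_{k-1})\,w(E_{k+1})/w(E_k)^2\le q^{3/2}/4 .
\end{equation}
In particular, \eqref{Qn} says that $\sup T_n\le q^{3/2}/4$.

We may assume that the outer rows are nonempty. Then so is the middle one, say $E_k=\{s,\dots,s+N-1\}$, and the outer rows lie in $\{s-\frac12,\dots,s+N-\frac12\}$. If a section contains $(i,j,k+1)$ and $(i+1,j+1,k-1)$, then it contains $(i+1,j,k)$ and $(i,j+1,k)$. So each of the two points $s-\frac12$ and $s+N-\frac12$ belongs to at most one outer row. The left side of \eqref{ratio} is therefore at most $\max(T_N(s),P_N(s))=P_N(s)$. If $N<n$, this is at most $\sup T_n$ by Lemma~\ref{Grow}. If $N=n$, then $k=1$ and the middle row is complete, so the left side is at most $T_n(s)$. This proves the first assertion. It gives $Q_2=2$ and, with Lemma~\ref{Grow}, $Q_n\le Q_{n+1}$.

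It remains to find the limit. Let $\vartheta(s)=\sum_{m\in\ZZ}q^{-(s+m)^2}$. By Poisson summation and the Jacobi triple product, $\vartheta(s)$ is a positive multiple of $\prod_{m\ge1}(1+2b^{2m-1}\cos2\pi s+b^{4m-2})$, where $b=e^{-\pi^2/\log q}$. So $\vartheta$ is largest at $0$ and smallest at $1/2$. Put $\Gamma=\vartheta(0)^2/\vartheta(1/2)^2>1$, so that \eqref{Qinf} reads $\Gamma\le q^{3/2}/4$. This fails for $1<q\le2.5$, where $q^{3/2}<4$, and holds at $q=2.6$, where $b<10^{-4}$. It is therefore enough to show that
$$\sup_N\sup_sT_N(s)=\Gamma\qquad\text{for }2.5\le q\le2.6 .$$
As $T_N(\frac12-\lfloor N/2\rfloor)\to\Gamma$, we need only prove that $P_N(s)\le\Gamma$, and we may assume that $N\ge2$.

If $s\le-\frac12$ and $s+N-1\ge\frac12$, then Lemma~\ref{Grow} and its reflection let us extend the row indefinitely in both directions. This gives $P_N(s)\le\vartheta(s+\frac12)^2/\vartheta(s)^2\le\Gamma$.

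Otherwise we may assume, after a reflection, that $s>-\frac12$. Extending the row indefinitely to the right gives
$$P_N(s)\le\frac{\Theta(qr)\,\Theta(r/q)}{q^{1/2}\,\Theta(r)^2},\qquad\text{where }\Theta(r)=\sum_{m\ge0}q^{-m(m-1)}r^m\text{ and }r=q^{-1-2s}<1 .$$
For $q$ in our range, the numerator is at most $(1+3.7r)(1+0.43r)\le1+4.13r+1.6r^2$. The denominator is at least $q^{1/2}(1+2r+(1+2q^{-2})r^2)\ge1.58+3.16r+2.04r^2$. The difference $0.58-0.97r+0.44r^2$ has negative discriminant, so $P_N(s)<1<\Gamma$.
\end{proof}

\section{Future Directions}

Theorem~\ref{Hausdorff} determines $\delta_n$ only up to $O(\log n)$. Along the sides of the triangle, the equality of boundaries gives sharper bounds on the coefficients, and we have not been able to extend these to the interior.

\begin{question}
Is every hive $h$ matched with an $F$ such that $1\le F_{ijk}e^{-h_{ijk}}\le n!/i!j!k!$ for all $(i,j,k)$?
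\end{question}

Our proof finds matched pairs by compactness. It would also be interesting to have a formula that produces, from a hive, three matrices satisfying \eqref{eig}.

\end{document}
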